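\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Hur}{\mathcal H}
\newcommand{\cc}{\mathbb C}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}

\title{Colliding branch points\\ and complete subvarieties of $M_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Complete subvarieties of dimension $d\geq 2$ in the moduli space $M_g$ of smooth curves have so far been obtained by the method of Kodaira and Parshin. The general member of such a subvariety covers a curve of smaller positive genus which depends on at least $d-1$ moduli. We prove that this structure is not forced. For every $d\geq 2$ and every large $g\equiv 1 \pmod 3$, we construct a complete subvariety of $M_g$ of dimension $d$ for which the proper quotients of the very general member depend on at most $d-2$ moduli. No member has a nontrivial automorphism.

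The curves are indecomposable covers of degree $9$ with two kinds of branch points. Branch points of different kinds can collide while the cover stays smooth, so one covering step adds two dimensions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Complete subvarieties of the moduli space of curves}
Let $M_g$ be the coarse moduli space of smooth complex projective curves of genus $g\geq 2$. The space $M_2$ is affine. For $g\geq 3$, the boundary of the Satake compactification has codimension at least $2$, so general linear sections give complete curves in $M_g$. The dimension of a complete subvariety is at most $g-2$ by a theorem of Diaz \cite{Diaz}.

Linear sections do not give complete surfaces. All the examples of dimension at least $2$ that we know of in the literature come from one construction. The purpose of this paper is to decide whether the structure shared by these examples is necessary.

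\subsection{The Kodaira--Parshin construction}\label{KP}
Start with a complete family of curves $Y$ of genus at least $2$. Choose points on $Y$ which move in a complete family and never meet, and take covers $X\to Y$ branched at these points. The curves $X$ then form a complete family. For a single curve $Y$, the method is due to Kodaira \cite{Kodaira}, Atiyah \cite{Atiyah}, and Parshin \cite{Parshin}. It has been developed in several directions.

\begin{itemize}
\item[(i)] Gonz\'alez D\'iez and Harvey \cite{GH} keep the points apart by fixing the differences of their images in an elliptic curve. They obtain complete curves in $M_g$ for all $g\geq 4$. See also \cite{Stewart}.
\item[(ii)] By iteration, $M_g$ contains a complete subvariety of dimension $d$ if $g\geq 2^{d+1}$, see \cite{Zaal}. In characteristic $p>2$, Choi \cite{Choi} lowers the bound to $3\cdot 2^{d-1}$.
\item[(iii)] Chen, Gounelas, and Ottem \cite{CGO} show that every configuration of distinct points on $Y$ moves in a complete one-parameter family without collisions.
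\end{itemize}

A step of the construction adds at most one dimension. Indeed, once $Y$ and one branch point are fixed, the other branch points lie on an affine curve and cannot move in a complete family. Hence every complete subvariety obtained by the method, and each of its subvarieties, has the following property.

\begin{definition}\label{def:type}
An irreducible subvariety $Z\subset M_g$ of dimension $d$ is of \emph{Kodaira type} if there exist an irreducible variety $B$ and a finite morphism $\X\to\Y$ of families of smooth curves over $B$ such that:
\begin{itemize}
\item[(i)] the moduli map of $\X$ sends $B$ dominantly to $Z$,
\item[(ii)] the degree of $\X\to \Y$ is at least $2$, and the fibers of $\Y$ have positive genus,
\item[(iii)] the image of the moduli map of $\Y$ has dimension at least $d-1$.
\end{itemize}
\end{definition}

The problem of whether the construction accounts for all higher-dimensional complete subvarieties can then be put in a precise form.\footnote{The terminology and this formulation are ours.}

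\begin{question}\label{q:main}
Is every complete irreducible subvariety of $M_g$ of dimension at least $2$ of Kodaira type?
\end{question}

\subsection{Results}
The answer is negative in every dimension. A statement holds at a \emph{very general} point if it holds outside a countable union of nowhere dense closed subvarieties.

\begin{thm}\label{thm:main}
Let $d\geq 2$. For every sufficiently large $g\equiv 1\pmod 3$, there is a complete irreducible subvariety $Z\subset M_g$ of dimension $d$ with the following properties.
\begin{itemize}
\item[\emph{(i)}] No curve in $Z$ has a nontrivial automorphism.
\item[\emph{(ii)}] Every curve $X$ in $Z$ has a map $\pi:X\to C$ of degree $9$ onto a member of a fixed family of curves of dimension $d-2$. For very general $X$, every map of degree at least $2$ from $X$ to a curve of positive genus factors through $\pi$.
\item[\emph{(iii)}] The subvariety $Z$ is not of Kodaira type.
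\end{itemize}
\end{thm}

The main content is in (ii) and (iii). Part (i) supplies the universal families needed for the induction on $d$. For $d=2$, we obtain a complete surface along which no proper quotient of the very general curve varies at all.

The construction gives up the requirement that branch points stay apart. We use a permutation group of degree $9$ with two conjugacy classes of involutions, for which the ramification of a product of one element from each class is always the sum of the ramifications of the factors. A collision between branch points of the two classes then leaves the cover smooth.

A cover of curves is \emph{indecomposable} if it is not a composition of two covers of degree at least $2$. The basic step, over a single curve, is the following.

\begin{thm}\label{thm:surface}
Let $C$ be any curve of genus $h\geq 2$, and let $g\geq 9h-2$ satisfy $g\equiv 1\pmod 3$. Then $M_g$ contains a complete surface all of whose members are indecomposable covers of $C$ of degree $9$.
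\end{thm}

The first case is $g=16$. Theorem \ref{thm:surface} is proven in Section \ref{sec:covers}. The maps from a very general cover to other curves are determined in Section \ref{sec:maps}, and Theorem \ref{thm:main} is proven in Section \ref{sec:families}.

\subsection{Open questions}
Theorem \ref{thm:main} does not improve the known bounds for the largest dimension of a complete subvariety of $M_g$. The genus in our examples still grows exponentially with $d$, and we prove nothing about complete surfaces in $M_4$. Our curves also remain covers of curves of positive genus, so the following question is left open.

\begin{question}
Is there a complete surface in some $M_g$ whose very general member has a simple Jacobian?
\end{question}

\section{Covers of degree nine}\label{sec:covers}

\subsection{Overview}
We define the covers by their monodromy and prove that they remain smooth when branch points of different kinds collide. Curves are smooth, projective, and connected unless stated otherwise.

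\subsection{The monodromy group}
Let $\Omega=\mathbb F_3^2$, with the quadratic form $u^2+v^2$. The orthogonal group of the form is the dihedral group $D$ of order $8$, consisting of the signed permutation matrices. Let
$$G=\mathbb F_3^2\rtimes D$$
act on $\Omega$ by affine isometries. Each of the $12$ affine lines in $\Omega$ is the fixed locus of a unique reflection in $G$. A reflection is
\begin{itemize}
\item of \emph{type} $\mathsf A$ if its line is horizontal or vertical,
\item of \emph{type} $\mathsf B$ if its line has slope $\pm1$.
\end{itemize}
Conjugation in $G$ preserves the type. For a permutation $\sigma$ of $\Omega$, let
$$\ind(\sigma)=9-\#\{\text{cycles of }\sigma\}\,.$$
A branch point with local monodromy $\sigma$ contributes $\ind(\sigma)$ to the Riemann--Hurwitz formula.

\begin{lem}\label{lem:group}\leavevmode
\begin{itemize}
\item[\emph{(i)}] Every reflection has cycle type $(2,2,2,1,1,1)$.
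\item[\emph{(ii)}] If $a$ has type $\mathsf A$ and $b$ has type $\mathsf B$, then $ab$ and $ba$ have cycle type $(4,4,1)$. In particular,
\begin{equation}\label{additive}
\ind(ab)=\ind(ba)=6=\ind(a)+\ind(b)\,.
\end{equation}
\item[\emph{(iii)}] A connected cover of degree $9$ whose monodromy group contains an element of cycle type $(4,4,1)$ is indecomposable and has no nontrivial deck transformation.
\end{itemize}
\end{lem}

\begin{proof}
A reflection is an involution with exactly three fixed points, which proves (i).

The lines of $a$ and $b$ are not parallel, so they meet at a point, which we take as the origin. Then $ab$ and $ba$ are equal to
$$\pm\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The square of either matrix is $-1$, which fixes only the origin. The other eight points therefore form two cycles of length $4$, which proves (ii).

For (iii), let $\sigma$ have cycle type $(4,4,1)$, with fixed point $o$. A block of imprimitivity containing $o$ is preserved by $\sigma$, so it has $1$, $5$, or $9$ elements. Since its size divides $9$, the monodromy group is primitive, and the cover is indecomposable. A deck transformation commutes with $\sigma$, so it fixes $o$ and is the identity.
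\end{proof}

\subsection{Hurwitz spaces}\label{hurwitz}
Fix integers $r,s\geq1$, and let $n=2r+2s$. Let $C$ be a curve of genus $h\geq2$ with distinct points
$$x_1,\ldots,x_{2r},\ y_1,\ldots,y_{2s}\,.$$

\begin{definition}
A \emph{cover of type $(r,s)$} is a cover $\pi:X\to C$ of degree $9$, branched exactly at these points, which satisfies the following condition. For some identification of an unramified fiber with $\Omega$, the monodromy group is $G$, and the local monodromy is a reflection of type $\mathsf A$ at each $x_i$ and of type $\mathsf B$ at each $y_j$.
\end{definition}

Such covers exist for every configuration. In a standard presentation of the fundamental group of the punctured curve, send the loops around the $x_i$ to one linear reflection $a$ of type $\mathsf A$, and the loops around the $y_j$ to one linear reflection $b$ of type $\mathsf B$. Send one handle generator to a nonzero translation and the other handle generators to the identity. The defining relation holds because $a^{2r}b^{2s}=1$. The image is $G$ because $a$ and $b$ generate $D$, which acts irreducibly on $\mathbb F_3^2$.

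By Lemma \ref{lem:group}, a cover of type $(r,s)$ is indecomposable, has no nontrivial deck transformation, and has genus
\begin{equation}\label{genus}
g=9h-8+\tfrac32n=9h-8+3(r+s)\,.
\end{equation}

Now let $\C\to S$ be a family of curves of genus $h$ over a smooth irreducible variety. Let $\C^n$ be the $n$-fold fiber product over $S$, and let $F\subset\C^n$ be the locus where the $n$ points are distinct. The isomorphism classes of covers of type $(r,s)$ form a finite \'etale cover
$$\Hur\to F\,.$$
Since the covers have no deck transformations, the local families glue to a universal cover over $\Hur$, which is algebraic by the Riemann existence theorem. This is the usual construction of a Hurwitz space, as in \cite{Fulton}. We obtain a moduli map $\mu:\Hur\to M_g$.

\subsection{Collisions}
Consider the larger open set
$$F'=\{\,x_i\neq x_k \text{ for } i\neq k,\ \ y_j\neq y_l \text{ for } j\neq l\,\}\subset\C^n\,.$$
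On $F'$, a point $x_i$ may coincide with a point $y_j$. No three of the points can coincide.

\begin{prop}\label{prop:collision}
Let $\Delta$ be a smooth curve, not necessarily complete, with a point $0\in\Delta$. Let $\Delta\smallsetminus\{0\}\to\Hur$ be a morphism whose composition with $\Hur\to F$ extends to a morphism $\Delta\to F'$. Then the moduli map $\Delta\smallsetminus\{0\}\to M_g$ extends to $\Delta$. The limit curve $X_0$ is an indecomposable cover of degree $9$ of the corresponding fiber $C_0$ of $\C$, with no nontrivial deck transformation.
\end{prop}

\begin{proof}
Pull $\C$ back to a family $\C_\Delta\to\Delta$ with $n$ sections. Let $\X\to\C_\Delta$ be the normalization of $\C_\Delta$ in the function field of the given family of covers. By Abhyankar's lemma, after a base change ramified at $0$, the map $\X\to\C_\Delta$ is \'etale over the generic point of $C_0$. By purity of the branch locus, it is then \'etale outside the sections.

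The surface $\X$ is normal, hence Cohen--Macaulay, so the fiber $X_0$ has no embedded points. Since $X_0$ is generically reduced, it is reduced. It is connected because the other fibers are, and flatness over $\Delta$ gives
$$\chi(\mathcal O_{X_0})=1-g\,.$$

Let $\nu:\widetilde X_0\to X_0$ be the normalization, which is a possibly disconnected cover of $C_0$ of degree $9$. Take a small loop in $C_0$ around a point through which a section passes. When moved to a nearby fiber, the loop encloses either one branch point, or one $x_i$ and one $y_j$. Its monodromy is accordingly a reflection, or a product of two reflections of different types. By \eqref{additive}, the ramification divisor of $\widetilde X_0\to C_0$ has degree $3n$. Hence
$$\chi(\mathcal O_{\widetilde X_0})=9(1-h)-\tfrac32n=1-g\,.$$
The sheaf $\nu_*\mathcal O_{\widetilde X_0}/\mathcal O_{X_0}$ therefore has length $0$, and $X_0$ is smooth.

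If there is no collision at $0$, then $X_0\to C_0$ has type $(r,s)$. If there is a collision, the local monodromy there has cycle type $(4,4,1)$. In both cases, Lemma \ref{lem:group}(iii) applies.
\end{proof}

\begin{prop}\label{prop:complete}
Assume that $S\to M_h$ is generically finite onto its image. Let $T\subset F'$ be a complete irreducible subvariety which meets $F$ and dominates $S$. Let $H$ be an irreducible component of the preimage of $T\cap F$ in $\Hur$. Then the closure $Z$ of $\mu(H)$ in $M_g$ is complete, and
$$\dim Z=\dim T\,.$$
Every curve in $Z$ is an indecomposable cover of degree $9$ of a fiber of $\C$, with no nontrivial deck transformation.
\end{prop}

\begin{proof}
Every point of the closure of $\mu(H)$ in $\overline M_g$ is the limit of a map $\Delta\smallsetminus\{0\}\to H$, for some smooth pointed curve $(\Delta,0)$. The induced map to $T$ extends over $0$ because $T$ is complete. By Proposition \ref{prop:collision}, the limit lies in $M_g$ and is a cover of the stated kind.

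By the theorem of de Franchis and Severi, a curve has only finitely many nonconstant maps to curves of genus at least $2$, up to isomorphism of the target. Thus $X$ determines $C$, the branch points, and the cover up to finitely many choices. The map $\mu|_H$ therefore has finite fibers over a dense open subset of $S$ on which $S\to M_h$ has finite fibers. Since $H$ dominates $S$, we find $\dim Z=\dim H=\dim T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:surface}}
Choose $r,s\geq1$ satisfying \eqref{genus}, and take $S$ to be a point. We use \cite[Theorem 1.1]{CGO}: for a curve $C$ of genus at least $2$ and $k\geq2$, the space of $k$ distinct ordered points of $C$ is covered by projective curves. Choose such curves
$$T_1\subset C^{2r}\,,\qquad T_2\subset C^{2s}$$
through two configurations which are disjoint from each other. Then $T=T_1\times T_2$ lies in $F'$ and meets $F$. Proposition \ref{prop:complete} gives the required surface. \qed

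\section{Maps from the covers to other curves}\label{sec:maps}

\subsection{Overview}
Throughout this section, $C$ is a fixed curve of genus $h\geq2$, the genus $g$ is given by \eqref{genus}, and
\begin{equation}\label{many}
n\geq100h\,.
\end{equation}
We first control the automorphisms of the covers. We then prove the following result by moving one branch point at a time.

\begin{prop}\label{prop:maps}
Let $\pi:X\to C$ be a very general cover of type $(r,s)$. Then every map $\phi:X\to Y$ of degree at least $2$ onto a curve of positive genus factors through $\pi$.
\end{prop}

\subsection{The Castelnuovo--Severi inequality}
We need the classical inequality in a form which counts multiple points.

\begin{lem}\label{lem:CS}
Let $X$ have genus $g$, and let $\pi:X\to C$ be indecomposable of degree $9$. Let $\phi:X\to Y$ be a map of degree $e\geq 1$ onto a curve of genus $\gamma\geq0$ which does not factor through $\pi$. Then $(\pi,\phi):X\to C\times Y$ is birational onto its image. If $\delta$ is the number of points of $C\times Y$ with more than one preimage, then
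\begin{equation}\label{CS}
\tfrac32n+\delta\leq e(\gamma+8)\,.
\end{equation}
\end{lem}

\begin{proof}
There is no field strictly between $\cc(C)$ and $\cc(X)$, so $\cc(C)$ and $\cc(Y)$ generate $\cc(X)$. Let $\Gamma\subset C\times Y$ be the image of $X$. The Hodge index theorem gives $\Gamma^2\leq18e$. By adjunction,
$$g+\delta\leq p_a(\Gamma)\leq 1+9e+9(h-1)+e(\gamma-1)=9h-8+e(\gamma+8)\,.$$
Now substitute \eqref{genus}.
\end{proof}

\begin{lem}\label{lem:small}
Let $\pi:X\to C$ be as in Lemma \ref{lem:CS}.
\begin{itemize}
\item[\emph{(i)}] Every rational function on $X$ of degree at most $18h$ is pulled back from $C$.
\item[\emph{(ii)}] Every automorphism of $X$ descends to an automorphism of $C$.
\end{itemize}
\end{lem}

\begin{proof}
A counterexample to (i) gives $\frac32n\leq144h$ by \eqref{CS}. If $\sigma$ is an automorphism for which $\pi\circ\sigma$ does not factor through $\pi$, then \eqref{CS} gives $\frac32n\leq9h+72$. Both inequalities contradict \eqref{many}.
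\end{proof}

\subsection{Moving a branch point}
Let $\pi:X\to C$ have type $(r,s)$, and let $\phi:X\to Y$ have degree $e$, with $Y$ of genus $\gamma$. Over each branch point $b\in C$ lie three simple ramification points of $\pi$. Let
$$D_b\subset\pi^{-1}(b)$$
be the set of those among the three at which $\phi$ is unramified. We call $b$ \emph{exceptional} if $D_b$ is nonempty, and we denote by $m$ the number of exceptional branch points. The map $\phi$ has at least $3(n-m)$ ramification points. Comparing the Riemann--Hurwitz formulas for $\pi$ and $\phi$, we obtain
\begin{equation}\label{RH}
e(\gamma-1)\leq9(h-1)+\tfrac32m\,.
\end{equation}

Let $L=K_X\otimes\phi^*K_Y$. The trace and the pullback of differentials define maps
$$\Tr:H^0(X,L)\to H^0(Y,K_Y^2)\,,\qquad \phi^*:H^0(Y,K_Y^2)\to H^0(X,L)\,,$$
with $\Tr\circ\,\phi^*=e$.

\begin{lem}\label{lem:KS}
Consider the first order deformation of $X$ obtained by moving $b$ and fixing the other branch points. Assume that it extends to a deformation of $\phi:X\to Y$, and let
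$$\eta_b\in H^1(Y,T_Y)=H^0(Y,K_Y^2)^\vee$$
be the class of the deformation of $Y$. Then there are nonzero linear forms $\ell_p$ on the fibers of $L$ at the points $p\in D_b$ such that
\begin{equation}\label{KS}
\sum_{p\in D_b}\ell_p(\sigma(p))=\eta_b(\Tr\sigma)\qquad\text{for all }\sigma\in H^0(X,L)\,.
\end{equation}
\end{lem}

\begin{proof}
Let $\xi_b\in H^1(X,T_X)$ be the Kodaira--Spencer class. Near each of the three ramification points $p$ over $b$, the deformed cover has the form $w=z^2+t$. Away from these points, the deformation is trivialized by the map to $C$. Hence, up to sign, $\xi_b$ is represented by the principal parts $\frac1{2z}\frac{\partial}{\partial z}$ at the three points.

Since $\phi$ deforms, we have
$$d\phi(\xi_b)=\phi^*\eta_b\in H^1(X,\phi^*T_Y)\,.$$
The image under $d\phi$ of the principal part at $p$ has a simple pole if $p\in D_b$, and is regular otherwise. Pairing with $\sigma$ by Serre duality gives \eqref{KS}.
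\end{proof}

\subsection{Proof of Proposition \ref{prop:maps}}\label{proofmaps}
For fixed $e\geq2$ and $\gamma\geq1$, the covers of type $(r,s)$ together with a map $\phi$ of degree $e$ to a curve of genus $\gamma$ are parametrized by a scheme of finite type. The covers admitting such a map which does not factor through $\pi$ therefore form a constructible subset of $\Hur$. We must prove that the subset is nowhere dense.

Suppose not. By generic smoothness, there is then a pair $(\pi,\phi)$, with $\phi$ not factoring through $\pi$, for which every first order motion of the branch points extends to a deformation of $\phi$. Thus \eqref{KS} holds for every branch point $b$. We obtain a contradiction to \eqref{many} in each of three cases.

\vspace{6pt}
\noindent\underline{The case $\gamma\geq3$.}
If $m=0$, then \eqref{RH} gives $e(\gamma-1)\leq9(h-1)$ and $e\leq\frac92(h-1)$. By \eqref{CS}, we find $\frac32n<50h$, which is impossible. Hence $m>0$.

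Let $b$ be exceptional, let $p\in D_b$, and let $y=\phi(p)$. We claim
\begin{equation}\label{fiber}
\phi^{-1}(y)\subset D_b\,.
\end{equation}
Suppose that there is a point $p'\in\phi^{-1}(y)\smallsetminus D_b$. Let $A=\phi(D_b)$, viewed as a reduced divisor. Since $\deg A\leq3<2\gamma-2$, the degree of $L(-\phi^*A)$ exceeds $2g-2$. The restriction
$$H^0(X,L)\to H^0(L|_{\phi^*A})$$
is therefore surjective.

The value of $\Tr\sigma$ at a point of $A$ is a sum of contributions, one from each point of the fiber, and depends only on $\sigma|_{\phi^*A}$. Each contribution is a nonzero linear form, since $\Tr(z^{k-1}dz)=dv$ for the local model $v=z^k$. Choose $\sigma$ so that:
\begin{itemize}
\item $\sigma(p)\neq0$,
\item $\sigma|_{\phi^*A}$ is zero away from $p$ and $p'$,
\item the contributions of $p$ and $p'$ to $(\Tr\sigma)(y)$ cancel.
\end{itemize}
Then $\Tr\sigma$ vanishes on $A$. The section $\sigma-\frac1e\phi^*\Tr\sigma$ has trace $0$ and has the same values as $\sigma$ on $D_b$. Applying \eqref{KS} to this section gives $\ell_p(\sigma(p))=0$, a contradiction. We have proven \eqref{fiber}.

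By \eqref{fiber}, the fiber $\phi^{-1}(y)$ consists of $e$ distinct points of $D_b$, so $e\leq3$. All of these points map to $(b,y)\in C\times Y$. Since $e\geq2$, each exceptional branch point contributes to $\delta$, and $\delta\geq m$. Inequalities \eqref{CS} and \eqref{RH} now give
$$\tfrac32n+m\leq e(\gamma-1)+9e\leq9(h-1)+\tfrac32m+27\,.$$
Since $m\leq n$, we find $n\leq9h+18$, which is impossible.

\vspace{6pt}
\noindent\underline{The case $\gamma=2$.}
If $m\leq3$, then $e\leq9h$ by \eqref{RH}. Suppose $m\geq4$. The classes $\eta_b$ of four exceptional points are linearly dependent, because $h^1(Y,T_Y)=3$. Let $D'$ be the union of the four disjoint nonempty sets $D_b$. By \eqref{KS}, the points of $D'$ do not impose independent conditions on $H^0(X,L)$. Hence $H^1(X,L(-D'))\neq0$, which forces
$$2e\leq\deg D'\leq12\,.$$
So $e\leq9h$ in either case. Then \eqref{CS} gives $\frac32n\leq90h$, which is impossible.

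\vspace{6pt}
\noindent\underline{The case $\gamma=1$.}
Here $L\cong K_X$ and $h^1(Y,T_Y)=1$. If $m\geq2$, the argument of the previous case gives a set $D'$ of at most $6$ points which do not impose independent conditions on $H^0(X,K_X)$. By Riemann--Roch, $X$ has a nonconstant function of degree at most $6$. Such a function cannot be pulled back from $C$, which contradicts Lemma \ref{lem:small}(i). Hence $m\leq1$.

Let $\omega$ and $\beta$ be nonzero holomorphic differentials on $Y$ and $C$, respectively. The form $\phi^*\omega$ vanishes at all but at most three of the ramification points of $\pi$. The function $\phi^*\omega/\pi^*\beta$ therefore has degree at most $18(h-1)+3$. By Lemma \ref{lem:small}(i),
$$\phi^*\omega=\pi^*\beta'$$
for a rational differential $\beta'$ on $C$.

Choose an origin on $Y$, and define $\psi:C\to Y$ by summing $\phi$ over the fibers of $\pi$. The form $\psi^*\omega$ is the trace of $\phi^*\omega$ along $\pi$, so $\psi^*\omega=9\beta'$. The map $\psi\circ\pi-9\phi$ thus pulls $\omega$ back to $0$, and is constant. After translating $\psi$, we see that the image of $(\pi,\phi)$ lies in
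$$\{(c,y)\in C\times Y:\ \psi(c)=9y\}\,,$$
which is \'etale over $C$. Since $(\pi,\phi)$ is birational onto its image by Lemma \ref{lem:CS}, the map $\pi$ is \'etale. But $\pi$ has $n>0$ branch points. \qed

\section{Complete families of every dimension}\label{sec:families}

\subsection{Overview}
We prove Theorem \ref{thm:main} by an induction which adds two dimensions at each step. Branch points of the same type are kept apart with a map to an elliptic curve, following Gonz\'alez D\'iez and Harvey \cite{GH}. The two groups of branch points move independently of each other. Fix an elliptic curve $E$.

\begin{definition}\label{def:good}
A \emph{good family of dimension $k$} is a family $\C\to S$ of curves of genus $h\geq2$, over a smooth irreducible projective variety of dimension $k$, such that:
\begin{itemize}
\item[(i)] the map $S\to M_h$ is generically finite onto its image,
\item[(ii)] no fiber has a nontrivial automorphism,
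\item[(iii)] there is a morphism $f:\C\to E$ which is nonconstant on every fiber.
\end{itemize}
\end{definition}

\subsection{The inductive step}

\begin{prop}\label{prop:step}
Let $\C\to S$ be a good family of dimension $k$ and genus $h$. Let $r,s\geq1$ satisfy $r+s\geq50h$, and define $g$ by \eqref{genus}. Then there is a complete irreducible subvariety $Z\subset M_g$ of dimension $k+2$ which satisfies parts \emph{(i)} and \emph{(ii)} of Theorem \ref{thm:main} with respect to $\C\to S$. Moreover, $Z$ is the image of the base of a good family of dimension $k+2$.
\end{prop}

\begin{proof}
Consider the morphism $\rho:\C^n\to E^{n-2}$ given by
$$\rho(x_1,\ldots,x_{2r},y_1,\ldots,y_{2s})=\Big(\big(f(x_i)-f(x_1)\big)_{i\geq2}\,,\ \big(f(y_j)-f(y_1)\big)_{j\geq2}\Big)\,.$$
The map $\C^n\to S\times E^n$ is a finite surjection of smooth varieties, so it is flat. Every irreducible component $T$ of a fiber $\rho^{-1}(c)$ is therefore complete of dimension $k+2$, and surjects onto $S\times E^2$ by the projection to $S$ and the map $(f(x_1),f(y_1))$.

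For general $c$, the values $f(x_i)$ are pairwise distinct at every point of $\rho^{-1}(c)$, and so are the values $f(y_j)$. Hence $T\subset F'$. Since $f(x_1)-f(y_1)$ takes all values on $T$, the variety $T$ meets $F$.

Let $\mathcal B\subset\Hur$ be the set of covers for which the conclusion of Proposition \ref{prop:maps} fails. As in Section \ref{proofmaps}, $\mathcal B$ is a countable union of constructible sets. Each of them is nowhere dense in every fiber of $\Hur\to S$, so its closure has dimension at most $k+n-1$. For very general $c\in E^{n-2}$, each closure meets the fiber of $\Hur\to E^{n-2}$ over $c$ in dimension at most $k+1$.

Fix such a point $c$, a component $T$ of $\rho^{-1}(c)$, and a component $H$ of the preimage of $T\cap F$ in $\Hur$. Since $\dim H=k+2$, the very general point of $H$ is not in $\mathcal B$. By Proposition \ref{prop:complete}, the closure $Z$ of $\mu(H)$ is complete of dimension $k+2$ and consists of covers of degree $9$ of fibers of $\C$. A very general point of $Z$ is the image of a point of $H\smallsetminus\mathcal B$, so part (ii) holds.

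Let $X$ be any curve in $Z$. By Proposition \ref{prop:complete}, there is an indecomposable cover $\pi:X\to C$ of degree $9$ onto a fiber of $\C$, with no nontrivial deck transformation. An automorphism of $X$ descends to $C$ by Lemma \ref{lem:small}(ii). Since $C$ has no nontrivial automorphism, it is a deck transformation, hence the identity. So part (i) holds.

By part (i), $Z$ lies in the open subset of $M_g$ which carries a universal curve. Let $S'$ be a smooth projective variety birational to $H$ on which $\mu$ extends to a morphism $S'\to Z$, and let $\X\to S'$ be the pullback of the universal curve. Conditions (i) and (ii) of Definition \ref{def:good} hold for this family.

Over a dense open subset of $S'$, the family $\X$ agrees with the universal cover of Section \ref{hurwitz}. Composing with $f$, we obtain a rational map $\X\dashrightarrow E$. A rational map from a smooth variety to an abelian variety is a morphism. Its degree on the fibers of $\X\to S'$ is constant and is positive on the general fiber. So condition (iii) also holds.
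\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first construct a good family of dimension $0$. Let $C$ be a double cover of $E$ of genus $2$. Choose a set of $200$ points of $C$ which is not preserved by any nontrivial automorphism of $C$, and let $X\to C$ be a cover of type $(50,50)$ branched there. By Lemma \ref{lem:small}(ii), an automorphism of $X$ descends to an automorphism of $C$ preserving the branch points. It is therefore a deck transformation, hence trivial. The single curve $X$ is a good family of dimension $0$.

Proposition \ref{prop:step} then gives a good family of dimension $2$. Its restriction to a general hyperplane section of the base is a good family of dimension $1$. By induction, good families exist in every dimension.

Let $d\geq2$, and fix a good family $\C\to S$ of dimension $d-2$ and genus $h$. The integers
$$9h-8+3(r+s)\,,\qquad r+s\geq50h\,,$$
include all sufficiently large $g\equiv1\pmod3$. For each such $g$, Proposition \ref{prop:step} gives a complete irreducible subvariety $Z\subset M_g$ of dimension $d$ satisfying (i) and (ii).

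It remains to prove (iii). Let $\X\to\Y$ be a morphism of families over $B$ which satisfies conditions (i) and (ii) of Definition \ref{def:type}. By part (ii) of the theorem, the very general fiber of $\Y$ is the image of a fiber of $\C$.

A given curve maps onto only countably many curves of positive genus, up to isomorphism. For genus at least $2$, this follows from the theorem of de Franchis and Severi. An image of genus $1$ is isogenous to a factor of the Jacobian. For each fixed degree and genus, the pairs $(t,[Y])$ for which the fiber $C_t$ maps onto $Y$ thus form a constructible set with finite fibers over $S$. Such a set has dimension at most $d-2$.

The very general fibers of $\Y$ therefore lie in a countable union of subvarieties of moduli of dimension at most $d-2$. Hence the image of the moduli map of $\Y$ has dimension at most $d-2$, and condition (iii) of Definition \ref{def:type} fails. \qed

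\begin{thebibliography}{99}

\bibitem{Atiyah} M. F. Atiyah, \emph{The signature of fibre-bundles}, in Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 73--84.

\bibitem{CGO} X. Chen, F. Gounelas, and J. C. Ottem, \emph{Complete subvarieties in configuration spaces}, arXiv:2612.46231.

\bibitem{Choi} D. Choi, \emph{Complete subvarieties of $M_{g,n}$ and a lifting problem}, arXiv:2304.08568.

\bibitem{Diaz} S. Diaz, \emph{A bound on the dimensions of complete subvarieties of $\mathcal M_g$}, Duke Math. J. \textbf{51} (1984), 405--408.

\bibitem{Fulton} W. Fulton, \emph{Hurwitz schemes and irreducibility of moduli of algebraic curves}, Ann. of Math. \textbf{90} (1969), 542--575.

\bibitem{GH} G. Gonz\'alez D\'iez and W. J. Harvey, \emph{On complete curves in moduli space I}, Math. Proc. Cambridge Philos. Soc. \textbf{110} (1991), 461--466.

\bibitem{Kodaira} K. Kodaira, \emph{A certain type of irregular algebraic surfaces}, J. Analyse Math. \textbf{19} (1967), 207--215.

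\bibitem{Parshin} A. N. Parshin, \emph{Algebraic curves over function fields I}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{32} (1968), 1191--1219.

\bibitem{Stewart} C. Stewart, \emph{Complete families of curves in the moduli space of genus $g$ curves}, arXiv:2606.03779.

\bibitem{Zaal} C. Zaal, \emph{Complete subvarieties of moduli spaces of algebraic curves}, Ph.D. thesis, Universiteit van Amsterdam, 2005.

\end{thebibliography}

\end{document}
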